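\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pt}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\jx}{\langle x\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{The sharp localisation threshold for forcing\\ the rapid decay of Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a force with compact support in space-time can make a Navier--Stokes flow in $\R^n$ global, smooth, and such that $\|u(t)\|_2=o(t^{-(n+2)/4-\mu})$. For $\mu=0$ and data in $L^2\cap L^n$, with no smallness and no localisation, this is possible if and only if it is possible for the Stokes flow. For $\mu>0$, the same equivalence holds for all data with $|x|^ma\in L^2$ exactly when $m>\mu+\frac{2\mu}{n+4\mu}$, or $m$ equals this value and $2\mu$ is not an integer. In the positive cases, the force can be supported in any ball and in an arbitrarily short time interval.
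\end{abstract}

\section{Introduction}

Let $n\ge2$. The subject of this paper is the Cauchy problem
\begin{equation*}\tag{N-S}
\left\{
\begin{aligned}
&\pt_tu-\Delta u+u\cdot\nabla u+\nabla\pi=\nabla\cdot f&&\text{in }\R^n\times(0,\infty),\\
&\operatorname{div}u=0&&\text{in }\R^n\times(0,\infty),\\
&u(\cdot,0)=a&&\text{in }\R^n,
\end{aligned}\right.
\end{equation*}
for a velocity $u$ and a pressure $\pi$. The datum $a$ is given. The tensor $f$ is a control, which is required to have compact support in space and in time.

For $f\equiv0$, the works of Schonbek \cite{S} and Wiegner \cite{W} show that $\|u(t)\|_2$ inherits from $\|e^{t\Delta}a\|_2$ any algebraic decay up to $t^{-(n+2)/4}$. By the results of Fujigaki and Miyakawa \cite{FM} and Miyakawa and Schonbek \cite{MS}, the nonlinearity prevents a faster decay in general. Exceptional flows were obtained from symmetries by Brandolese \cite{B}, and from invariant manifolds by Gallay and Wayne \cite{GW1,GW2}.

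Brandolese and Okabe \cite{BO1} discovered that a force can remove this barrier. If $\|a\|_n$ is small and $\int(1+|x|)|a|\dd x<\infty$, they construct a compactly supported $f$ such that
\begin{equation}\label{BO}
\lim_{t\to\infty}t^{\frac12+\frac n2(1-\frac1q)}\|u(t)-e^{t\Delta}a\|_q=0,\qquad1\le q\le\infty.
\end{equation}
In \cite{BO2} they treat data in $\dot H^{-1}$ that are small in a critical Besov space, with a force whose support is small either in space or in time. More recently, Brandolese and Pageard \cite{BP} reached the pointwise rates $t^{-(n+1+j)/2}$ and $|x|^{-(n+1+j)}$ for any integer $j\ge0$. Their data are small, are $O(|x|^{-(n+1+j)})$ and have vanishing moments, and their force acts for all times.

These results suggest a general question. \emph{If some force gives the Stokes flow starting from $a$ a certain decay rate, can the Navier--Stokes flow be given the same rate, whatever the size of $a$ and its behaviour at infinity?} We consider the rates $o(t^{-\gamma})$ in $L^2$, and we put
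\begin{equation}\label{mstar}
\gamma=\frac{n+2}4+\mu,\qquad m_*=\mu+\frac{2\mu}{n+4\mu}\qquad(\mu\ge0).
\end{equation}
We prove that the answer is positive for $\mu=0$ and negative for every $\mu>0$. We also find exactly how much localisation restores it: the threshold is $|x|^{m_*}a\in L^2$, and we decide all the endpoint cases.

Here is a heuristic explanation of $m_*$. An eddy of size $1/\kappa$ is compatible with the linear decay $t^{-\gamma}$ if its $L^2$-norm is $\kappa^{2\gamma}$. It lives for a time $\kappa^{-2}$, so it contributes $\kappa^{4\gamma-2}$ to $\iint u\otimes u$. If it lies at distance $R$ from the origin, the flow that it generates has $L^2$-norm $\kappa^{4\gamma-2}R^{-(n+2)/2}$ at time $R^2$. A force acting near the origin cannot cancel this flow, so we need $\kappa^{4\gamma-2}R^{2\mu}\lesssim1$. This is the same as $\kappa^{2\gamma}R^{m_*}\lesssim1$.

There are two difficulties in proving that this is the only obstruction. First, $u$ develops a tail of order $|x|^{-n-1}$, so that $u\otimes u$ has only finitely many moments. Second, $m_*$ is far below the weight $2\gamma$ that the spectral theory in self-similar variables associates with the rate $t^{-\gamma}$. We therefore measure separately the localisation of $u$ modulo gradients and the regularity of $\wh u$ at the single point $\xi=0$. The main estimates are Lemmas~\ref{L:bil} and~\ref{L:S}. The first shows that the nonlinearity turns a weight $m$ into an expansion of order $1+2m$. The second shows that integration in time costs $m/\gamma$ orders.

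Several tools are borrowed. The pointwise classes are those of Calder\'on and Zygmund \cite{CZ}. The representation $u=\PP b$, with $b$ transported as a one-form, is that of Oseledets \cite{O}. Fast flows are viewed as a strong stable manifold, as in \cite{GW1,GW2}. Large data are handled by Coron's return method \cite{C,CF}; see also \cite{NR}. The device of carrying a compactly supported increment through the control ball along closed loops appears, for bounded domains, in Huang, Liu and Zhuo \cite{HLZ}.

The results are stated in Section~2. Section~3 contains the estimates, and Section~4 the construction of the force and of the counterexamples.

\section{The main results}

Let $\PP$ be the Leray projector, $\wh\PP(\xi)$ its symbol and $E_t$ the heat kernel. Let $L^2_m$ be the space with norm $\|\jx^mb\|_2$, where $\jx=(1+|x|^2)^{1/2}$. For $a\in L^2_\sigma\cap L^n$, the \emph{solution} of (N-S) always means Kato's maximal strong solution $u\in C([0,T^*);L^2_\sigma\cap L^n)$. We call it \emph{global} if $T^*=\infty$ and $\|u(t)\|_n\to0$ as $t\to\infty$. When $n\le4$, the second property follows from the first.

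We first recall the profile of \cite{FM}, in the form provided by \cite[Theorem~4.1]{BO2}.

\begin{theorem}\label{T:FM}
Let $f\in L^\infty_c(\R^n\times\R^+)$, and let $u$ be a global solution that belongs to $L^2(\R^n\times\R^+)$. Put $\Lambda=\int_0^\infty\!\int_{\R^n}(f-u\otimes u)\dd x\dd t$. Then
\[
\lim_{t\to\infty}t^{\frac12+\frac n2(1-\frac1q)}\|u(t)-e^{t\Delta}a-\PP\nabla\cdot(\Lambda E_t)\|_q=0,\qquad1\le q\le\infty.
\]
\end{theorem}

Our main result is the following. Here $\N=\{1,2,\dots\}$.

\begin{theorem}\label{T:main}
Let $n\ge2$ and $\mu,m\ge0$, and let $\gamma,m_*$ be given by \eqref{mstar}. Consider the condition
\begin{equation}\tag{L}\label{L}
m>m_*,\qquad\text{or}\qquad m=m_*\ \text{ and }\ 2\mu\notin\N.
\end{equation}
\begin{itemize}
\item[(i)] Assume \eqref{L}. For every $a\in L^n\cap\PP L^2_m$, the following are equivalent.
\begin{itemize}
\item[(a)] There is a real polynomial vector field $p$, with $p(0)=0$, such that
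\[
\int_{|\xi|<r}|\wh a(\xi)-\wh\PP(\xi)p(i\xi)|^2\dd\xi=o(r^{4\gamma})\qquad\text{as }r\to0.
\]
\item[(b)] For some $f\in C_c^\infty(\R^n\times[0,\infty))$, the Stokes flow with datum $a$ and force $\nabla\cdot f$ is $o(t^{-\gamma})$ in $L^2$.
\item[(c)] For some $f\in C_c^\infty(\R^n\times[0,\infty))$, the solution of {\rm(N-S)} is global and $\|u(t)\|_2=o(t^{-\gamma})$.
\item[(d)] For every open ball $B$ and every $T>0$, {\rm(c)} holds with some $f\in C_c^\infty(B\times(0,T))$.
\end{itemize}
\item[(ii)] Assume that \eqref{L} fails. Then there are arbitrarily small $a\in L^2_\sigma\cap L^2_m$, with $\wh a$ supported in the unit ball and $\|e^{t\Delta}a\|_2=o(t^{-\gamma})$, for which no $f\in C_c^\infty(\R^n\times[0,\infty))$ yields a global solution with $\|u(t)\|_2=O(t^{-\gamma})$.
\end{itemize}
\end{theorem}

For $\mu=m=0$, Item~(i) describes all the data in $L^2_\sigma\cap L^n$ whose flow can be made rapidly dissipative. This case comes from the next statement. Taking $\Lambda_0=0$ in it gives \eqref{BO}.

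\begin{theorem}\label{T:zero}
Let $a\in L^2_\sigma\cap L^n\cap\dot H^{-1}$, and let $\Lambda_0$ be a real $n\times n$ matrix.
\begin{itemize}
\item[(i)] For every open ball $B$ and every $T>0$, there is $f\in C_c^\infty(B\times(0,T))$ such that the solution is global and the conclusion of Theorem~\ref{T:FM} holds with $\Lambda_0$ in place of $\Lambda$.
\item[(ii)] Assume that the unforced solution is global, as it is when $n=2$ or $\|a\|_n$ is small. Let $\Psi\in L^\infty_c(\R^n\times\R^+)$ have non-zero integral. Then the same conclusion is achieved by $f=A\Psi(x/R,t)$, for some matrix $A$ and some $R>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The data of \cite{BO1} belong to $L^2\cap\dot H^{-1}$, so Theorem~\ref{T:zero} contains the main theorem of that paper. In Item~(ii), an assumption on the unforced solution is unavoidable, because $\Psi$ may vanish on an arbitrarily long initial interval.
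\end{remark}

\begin{remark}
By \eqref{smooth} below, (c) implies $\|u(t)\|_q=o(t^{-\gamma-\frac n2(\frac12-\frac1q)})$ for $2\le q\le\infty$. The time rate of \cite{BP} thus corresponds to $\mu=j/2$. The weight required by \eqref{L} is available as soon as $|a(x)|\lesssim\jx^{-(n+1+j)/2}$, which is half the exponent assumed there. Condition (a) holds, for instance, if $\int\jx^{1+2\mu}|a|\dd x<\infty$, and no moment has to vanish. On the other hand, we claim neither the spatial decay obtained in \cite{BP} nor a bound on the size of $f$.
\end{remark}

\section{Notations and preliminary estimates}

We write $(\nabla\cdot f)_i=\sum_j\pt_jf_{ij}$. We fix an integer $k>n/2+1$ and set
\[
\beta=1+2\mu=2\gamma-\frac n2,\qquad\theta=1-\frac1{2\gamma},\qquad\text{so that}\qquad 2m_*<\beta=1+2\theta m_*.
\]
Let $\cG$ be the space of vector fields in $C_c^\infty(\R^n)$ with zero mean. By Bogovskii's formula, a field in $C_c^\infty(B\times(0,T))$ with zero mean at each time is the divergence of a tensor of the same class.

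\paragraph{Strong solutions.}
We use the following standard facts of Kato's theory \cite{K}. If $f\in C_c^\infty$, then $u\in C((0,T^*);H^j)$ for all $j$, and
\begin{equation}\label{layer}
t^{1/2}\|u(t)\|_\infty+t^{3/4}\|\nabla u(t)\|_{2n}\to0\qquad\text{as }t\to0.
\end{equation}
There is $\delta_0>0$ such that, if $f=0$ and $\|a\|_n<\delta_0$, the solution is global and
\begin{equation}\label{smooth}
\|u(1)\|_{H^k}\lesssim\|a\|_2,\qquad\|u(t)\|_q\lesssim t^{-\frac n2(\frac12-\frac1q)}\|a\|_2\quad(2\le q\le\infty).
\end{equation}
For two such data $a,a'\in\dot H^{-1}$, the estimates of \cite[Lemma~3.3 and Proposition~3.1]{BO2} give
\begin{equation}\label{L2L2}
\|u-u'\|_{L^2(\R^n\times\R^+)}\lesssim\|a-a'\|_{\dot H^{-1}}.
\end{equation}
The space $\dot H^{-1}$ is preserved on bounded time intervals, since $u\otimes u\in L^1_tL^2_x$ there. Hence every global solution with $a\in\dot H^{-1}$ satisfies the hypothesis of Theorem~\ref{T:FM}. The result of \cite{BO2} quoted for that theorem requires $f-u\otimes u$ to be integrable and $O(t^{-1-\frac n2(1-\frac1q)})$ in each $L^q$. This bound follows from \eqref{smooth} and the eventual monotonicity of the energy.

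\paragraph{The nonlinear term.}
Let $\Omega(b)_{ij}=\pt_jb_i-\pt_ib_j$, so that $\Omega(\PP b)=\Omega(b)$. For solenoidal $V,v,v'$, put
\begin{align*}
\cL_Vb&=\nabla\cdot(b\otimes V)+\textstyle\sum_jb_j\nabla V_j=\Omega(b)V+\nabla(V\cdot b),\\
Q(v,v')&=\tfrac12\PP\nabla\cdot(v\otimes v'+v'\otimes v)=\tfrac12\PP\bigl(\Omega(v)v'+\Omega(v')v\bigr).
\end{align*}
Then
\begin{equation}\label{basic}
\PP\cL_Vb=\PP\cL_V\PP b=\PP(\Omega(b)V),\qquad|\wh{Q(v,v')}(\xi)|\le|\xi|\,\|v\|_2\|v'\|_2.
\end{equation}
In particular, for all $g,g'\in C_c^\infty$,
\begin{equation}\label{tails}
2Q(\PP g,\PP g')=\PP h,\qquad h=\Omega(g)\PP g'+\Omega(g')\PP g\in\cG.
\end{equation}
The mean of $h$ vanishes because $\wh\PP\,\wh h=O(|\xi|)$.

\paragraph{Expansions at low frequencies.}
For $0<r\le1$, let $|\wh v|_r=\|\wh v(r\,\cdot)\|_{L^2(|\xi|<1)}$. A dyadic decomposition gives
\begin{equation}\label{heat}
\sup_{t\ge0}\,(1+t)^\gamma\|e^{-t|\xi|^2}\wh v\|_{L^2(|\xi|<1)}\simeq\sup_{r\le1}r^{-\beta}|\wh v|_r.
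\end{equation}
Moreover, the quantity on the left tends to $0$ as $t\to\infty$ if and only if $|\wh v|_r=o(r^\beta)$.

For $j\ge1$, let $\cP_j$ be the space of functions $\wh\PP(\xi)p(i\xi)$, where $p$ is a real homogeneous polynomial vector field of degree $j$. We denote the direct sums by $\cP_{<\ell}$ and $\cP_{\le\ell}$, and we fix an integer $N\ge2\beta$. By scaling, $|P|_r\simeq\sum_jr^j|P_j|_1$ for $P=\sum_jP_j$ of bounded degree.

For $\ell>0$, we write $v\in\cT^\ell$ if there is $P\in\cP_{<\ell}$, necessarily unique, such that
\[
\|v\|_{\cT^\ell}:=|P|_1+\sup_{r\le1}r^{-\ell}|\wh v-P|_r<\infty.
\]
We write $v\in\cT_0^\ell$ if $|\wh v-P|_r=o(r^\ell)$ for some $P=:\Pi_\ell v\in\cP_{\le\ell}$. This is a closed subspace of $\cT^\ell$ on which $\Pi_\ell$ is bounded, and it contains $\cT^{\ell'}$ for $\ell'>\ell$. Condition (a) says that $a\in\cT_0^\beta$.

A smooth, real, even Fourier multiplier acts on these spaces, with a norm bounded by finitely many of its derivatives on the unit ball. We have $\PP\cG\subset\cT^\ell$ for all $\ell$. We fix a linear map $P\mapsto g_P$ from $\cP_{\le N}$ to $\cG$ such that $\wh{\PP g_P}=P+O(|\xi|^{N+1})$. It is obtained by applying $p(\pt)$ to a test function whose Fourier transform is $1+O(|\xi|^{N+1})$.

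\begin{lemma}\label{L:T}
{\rm(i)} If $\ell<\ell'$, a sequence that is bounded in $\cT^{\ell'}$ and tends to $0$ in $L^2$ tends to $0$ in $\cT^\ell$.

{\rm(ii)} Let $d_r(v)=\inf\{|\wh v-P|_r:P\in\cP_{\le N}\}$ and $\ell\notin\N$. Then $\|v\|_{\cT^\ell}\lesssim|\wh v|_1+\sup_rr^{-\ell}d_r(v)$. If $d_r(v)=o(r^\ell)$, then $v\in\cT_0^\ell$.
\end{lemma}

\begin{proof}
(i) The polynomial parts in $\cT^{\ell'}$ satisfy $\limsup|P_j|_1\lesssim r^{\ell'-j}$ for each $r$, so they tend to $0$. Then $|\wh v-P|_r\lesssim\min\{r^{\ell'},o(1)r^{-n/2}\}$, which proves the claim.

(ii) This is Campanato's argument \cite{Ca}. Normalise the right-hand side to $1$. For dyadic $r$, let $P^r$ realise $d_r(v)$. Then $|P_j^r-P_j^{r/2}|_1\lesssim r^{-j}d_r(v)$. If $j<\ell$, we sum over the scales below $r$ and find that $P^r_j$ has a limit $P_j$, with $|P^r_j-P_j|_r\lesssim r^\ell$. If $j>\ell$, we sum over the scales between $r$ and $1$ and find $|P_j^r|_r\lesssim r^\ell$. Both quantities are $o(r^\ell)$ when $d_r(v)$ is.
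\end{proof}

\paragraph{Localisation modulo gradients.}
Fix a radial $\psi\ge0$ in $C_c^\infty(\{|x|<1/2\})$ with integral $1$, and let $\psi_R=R^{-n}\psi(\cdot/R)$. Let $\Gamma$ be the fundamental solution of $\Delta$. By the mean value property, $\Gamma_R=\Gamma-\psi_R*\Gamma$ is supported in $\{|x|\le R/2\}$, and $v-\psi_R*v=\Delta(\Gamma_R*v)$. For $m>0$, let $D_m\subset L^2_\sigma$ be the Banach space with norm
\[
\|v\|_{D_m}^2=\|v\|_2^2+\int_1^\infty R^{2m-1}\|v-\psi_R*v\|_{L^2(|x|>R)}^2\dd R.
\]

\begin{lemma}\label{L:D}
{\rm(i)} For $\lambda\ge1$, we have $\|\PP b\|_{D_m}\lesssim\lambda^m\|\PP b\|_2+\||x|^mb\|_{L^2(|x|>\lambda)}$.

{\rm(ii)} Let $m\le\ell\le N$, and let $v\in D_m\cap\cT^\ell$ have polynomial part $P$. Then $w=v-\PP g_P$ satisfies
\[
\|w\|_{L^2_m}+\sup_rr^{-\ell}|\wh w|_r\lesssim\|v\|_{D_m\cap\cT^\ell}.
\]
In particular, $v=\PP b$ with $b=g_P+w\in L^2_m$.
\end{lemma}

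\begin{proof}
If $v=\PP b$, then $v-\psi_R*v=(\Delta-\nabla\operatorname{div})(\Gamma_R*b)$. On $\{|x|>R\}$, this field is unchanged when $b$ is replaced by $b\mathbf 1_{|x|>R/2}$. Its $L^2$-norm there is therefore at most $2\|b\|_{L^2(|x|>R/2)}$. We use this bound for $R>2\lambda$, and the bound $2\|v\|_2$ for $R\le2\lambda$. This proves (i).

In (ii), the estimate of $|\wh w|_r$ is immediate, and $w\in D_m$ by (i). It follows that $\|\psi_R*w\|_2\lesssim R^{-\ell-n/2}\|v\|_{D_m\cap\cT^\ell}$. Hence $\int_1^\infty R^{2m-1}\|w\|^2_{L^2(|x|>R)}\dd R\lesssim\|v\|_{D_m\cap\cT^\ell}^2$.
\end{proof}

\begin{lemma}\label{L:bil}
Let $m,m'>0$ and $\ell=m+m'\le N$. Then
\[
\|Q(v,v')\|_{\cT^{1+\ell}}\lesssim\|v\|_{D_m\cap\cT^\ell}\|v'\|_{D_{m'}\cap\cT^\ell}.
\]
\end{lemma}

\begin{proof}
Let both norms be $1$, and write $v=\PP g+w$, $v'=\PP g'+w'$ as in Lemma~\ref{L:D}. The fields $g,g'$ range over a bounded set of a finite-dimensional space, so \eqref{tails} controls $Q(\PP g,\PP g')$. For each of the other three tensor products, it is enough to show that its Fourier transform is a polynomial of degree $<\ell$, with bounded coefficients, plus $O(|\xi|^\ell)$. For $w\otimes w'$, this follows from $\|\jx^\ell w\otimes w'\|_1\lesssim1$.

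For $\PP g\otimes w'$, put $z=\wh{\PP g}$, so that $|\pt^\alpha z(\xi')|\lesssim|\xi'|^{-|\alpha|}\langle\xi'\rangle^{-n}$. For $|\xi|\le1$,
\[
\Bigl|z(\xi-\xi')-\sum_{|\alpha|<\ell}\frac{\xi^\alpha}{\alpha!}\pt^\alpha z(-\xi')\Bigr|\lesssim\frac{|\xi|^\ell}{|\xi'|^\ell}\langle\xi'\rangle^{-n}.
\]
Indeed, we use Taylor's formula if $|\xi'|\ge2|\xi|$, and we bound each term separately otherwise. We now integrate against $\wh{w'}(\xi')$. The claim follows from
\[
\int(1+|\xi'|^{-\ell})\langle\xi'\rangle^{-n}|\wh{w'}(\xi')|\dd\xi'\lesssim\|w'\|_2+\sum_{r\le1\text{ dyadic}}r^{n-\ell}|\wh{w'}|_r\lesssim1.
\]
The last product is symmetric to this one.
\end{proof}

To propagate the localisation uniformly in time, we use a receding weight. Let $\rho(y)=(\log(1+e^y))^m$, which satisfies $0\le\rho'\le m\rho$. Put $\rho_\lambda(x)=\rho(\jx-\lambda)$ for $\lambda\ge1$. Then $\rho_\lambda\lesssim\jx^m$, and $\rho_\lambda\downarrow0$ as $\lambda\to\infty$.

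\begin{lemma}\label{L:w}
Let $m>0$, $0<\nu\le1$ and $T\le\infty$. Let $V\in(L^1\cap L^\infty)(0,T;W^{1,\infty})$ be solenoidal. Suppose that $v\in C([0,T);L^2_\sigma)$ solves
\[
\pt_tv-\nu\Delta v+\PP\cL_Vv=\PP(h+\sqrt\nu\,\nabla\cdot W),\qquad v(0)=\PP b_0,
\]
where $b_0\in L^2_m$, $h\in L^1_tL^2_m$ and $W\in L^2_tL^2_m$. Then $v=\PP b$, where for all $\lambda\ge1$
\begin{equation}\label{tight}
\||x|^mb(t)\|_{L^2(|x|>2\lambda+6mt)}\le C\bigl(\|\rho_\lambda b_0\|_2+\|\rho_\lambda h\|_{L^1_tL^2}+\|\rho_\lambda W\|_{L^2_tL^2}\bigr).
\end{equation}
Consequently,
\begin{equation}\label{Dm}
\|v(t)\|_{D_m}\le C\bigl((1+t)^m\|v(t)\|_2+\|b_0\|_{L^2_m}+\|h\|_{L^1_tL^2_m}+\|W\|_{L^2_tL^2_m}\bigr).
\end{equation}
The constant depends only on $n$, $m$ and $\|V\|_{L^1_tW^{1,\infty}}$.
\end{lemma}

\begin{proof}
Let $b$ solve the same linear equation without the projectors, with $b(0)=b_0$. By \eqref{basic} and uniqueness, $\PP b=v$. Evaluate $\rho$ and $\rho'$ at $\jx-\lambda-3mt$, and test the equation with $\rho^2b$. This is justified by first using $\min\{\rho,j\}$, which satisfies the same differential inequality, and then letting $j\to\infty$. We get
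\begin{align*}
&\frac12\frac{\mathrm d}{\mathrm dt}\|\rho b\|_2^2+3m\int\rho\rho'|b|^2+\nu\|\rho\nabla b\|_2^2
\le C\|V\|_{W^{1,\infty}}\|\rho b\|_2^2+\|\rho h\|_2\|\rho b\|_2\\
&\hspace{25mm}+2\nu\int\rho\rho'|b||\nabla b|+\sqrt\nu\int\bigl(\rho^2|\nabla b|+2\rho\rho'|b|\bigr)|W|.
\end{align*}
The second line is at most $\nu\|\rho\nabla b\|_2^2+3\|\rho'b\|_2^2+2\|\rho W\|_2^2$, and $(\rho')^2\le m\rho\rho'$. Gronwall's lemma now gives \eqref{tight}, since $\rho\ge(|x|/2)^m$ for $|x|>2\lambda+6mt$. Estimate \eqref{Dm} follows from Lemma~\ref{L:D}(i).
\end{proof}

\begin{lemma}\label{L:start}
Let $a=\PP b_0\in L^n$, with $b_0\in L^2_m$, and let $f\in C_c^\infty$. For small $t_0>0$, we have $u=\PP b$ with $b\in C([0,t_0];L^2_m)$.
\end{lemma}

\begin{proof}
For $t_0\le1$, the norm of $b\mapsto\int_0^te^{(t-s)\Delta}\cL_ub\dd s$, on $C([0,t_0];L^2_m)$ or on $C([0,t_0];L^2)$, is at most
\[
C\sup_{t\le t_0}\int_0^t\bigl((t-s)^{-1/2}\|u(s)\|_\infty+(t-s)^{-1/4}\|\nabla u(s)\|_{2n}\bigr)\dd s.
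\]
By \eqref{layer}, this tends to $0$ with $t_0$. So we can solve $\pt_tb-\Delta b+\cL_ub=\nabla\cdot f$ with $b(0)=b_0$. Both $\PP b$ and $u$ solve the projected equation, which has only one solution by the same bound.
\end{proof}

\paragraph{The Duhamel integral in large time.}
Let $\mu>0$, $K=\lfloor\mu\rfloor$ and $e_K(y)=\sum_{j=0}^Ky^j/j!$. Observe that $\gamma>1$ and $\mu<K+1<2\gamma-1$. Consider a source $\Phi$ such that
\begin{equation}\label{source}
|\wh\Phi(\xi,s)|\le|\xi|\,\omega(s),\qquad\omega(s)\le C_0(1+s)^{-2\gamma}.
\end{equation}
We put $\Phi_\tau=\Phi(\tau+\cdot)$, and we define $S\Phi$ by
\[
\wh{S\Phi}(\xi)=\mathbf 1_{|\xi|<1}\int_0^\infty e_K(s|\xi|^2)\wh\Phi(\xi,s)\dd s.
\]
Note that $|\wh{S\Phi}|\lesssim C_0|\xi|$.

\begin{lemma}\label{L:S}
Assume $\mu>0$ and \eqref{source}.

{\rm(i)} There is $\gamma'>\gamma$ such that, if $\pt_tz-\Delta z=-\Phi$, then
\begin{equation}\label{scatter}
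\|\wh z(t)-e^{-t|\xi|^2}(\wh z(0)-\wh{S\Phi})\|_{L^2(|\xi|<1)}\lesssim C_0(1+t)^{-\gamma'}.
\end{equation}
If moreover $\|z(t)\|_2\lesssim C_0(1+t)^{-\gamma}$, then
\begin{equation}\label{back}
|\wh z(\tau)-\wh{S\Phi_\tau}|_r\lesssim C_0r^\beta\qquad(\tau\ge0,\ r\le1).
\end{equation}

{\rm(ii)} Assume also that $\sup_s\|\Phi(s)\|_{\cT^{1+\ell}}\le C_0$, with $0<\ell\le\beta$. Then $\|S\Phi\|_{\cT^{\ell'}}\lesssim C_0$ for all $\ell'<1+\theta\ell$. If $1+\theta\ell\notin\N$, this also holds for $\ell'=1+\theta\ell$, and $S\Phi\in\cT_0^{1+\theta\ell}$ provided that $\omega(s)=o(s^{-2\gamma})$.
\end{lemma}

\begin{proof}
(i) We may assume $t\ge1$. The function to be estimated is
\[
-e^{-t|\xi|^2}\int_0^t\bigl(e^{s|\xi|^2}-e_K(s|\xi|^2)\bigr)\wh\Phi\dd s+e^{-t|\xi|^2}\int_t^\infty e_K(s|\xi|^2)\wh\Phi\dd s.
\]
We use $0\le e^y-e_K(y)\le e^y\min\{1,y^{K+1}\}$. The times $s<t/2$ contribute at most $CC_0|\xi|^{2K+3}e^{-t|\xi|^2/2}$, whose $L^2$-norm is $CC_0t^{-\gamma-(K+1-\mu)}$. The times $s>t/2$ contribute at most
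\[
CC_0t^{-2\gamma}|\xi|\bigl(\min\{t,|\xi|^{-2}\}+t(1+t|\xi|^2)^Ke^{-t|\xi|^2}\bigr)\lesssim C_0t^{1/2-2\gamma}.
\]
This proves \eqref{scatter}. Applying it to $z(\tau+\cdot)$ and using \eqref{heat}, we get \eqref{back}.

(ii) Multiplication by $e_K(s|\xi|^2)$ maps $\cP_{<1+\ell}$ into $\cP_{\le N}$. We approximate $\wh\Phi(s)$ either by its polynomial part or by $0$. As $d_r$ is a seminorm, this gives
\[
d_r(S\Phi)\lesssim r\int_0^\infty(1+sr^2)^K\min\{C_0r^\ell,\omega(s)\}\dd s.
\]
Split the integral at $s_r=\delta r^{-\ell/(2\gamma)}\le r^{-2}$, where $0<\delta\le1$. Then
\[
d_r(S\Phi)\lesssim r^{1+\theta\ell}\Bigl(C_0\delta+\delta^{1-2\gamma}\sup_{s\ge s_r}s^{2\gamma}\omega(s)\Bigr).
\]
We conclude by Lemma~\ref{L:T}(ii). For the bounds we take $\delta=1$. For the last assertion we let $r\to0$ and then $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{T:main} and \ref{T:zero}}

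When $\mu>0$ and \eqref{L} holds, we may decrease $m$ so that
\begin{equation}\label{adm}
2\mu<2m<\beta\le1+2\theta m\notin\N.
\end{equation}
Indeed, we take $m=m_*$ if $2\mu\notin\N$, and $m$ slightly larger than $m_*$ otherwise. Note that $2m<\beta$ implies $m<\gamma$.

\subsection{Unforced flows with fast decay}

Assume $\mu>0$ and \eqref{adm}, and let $X=H^k\cap D_m\cap\cT_0^\beta$. For $v\in\cT_0^\beta$, put $Jv=\PP g_{\Pi_\beta v}$. Then $J$ is a bounded projection on $X$, with finite-dimensional range $X_1\subset\PP\cG$. Its kernel $X_0$ consists of the $w\in X$ such that $|\wh w|_r=o(r^\beta)$. By Lemma~\ref{L:D}, $X_0$ is embedded in $L^2_m$.

\begin{proposition}\label{P:man}
There is a continuous map $\Theta$ from a neighbourhood of $0$ in $X_0$ to $X_1$, with $\Theta(0)=0$, such that the unforced solution starting from $w+\Theta(w)$ is global and $\|u(t)\|_2=o(t^{-\gamma})$.
\end{proposition}

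\begin{proof}
Let $Y$ be the Banach space of solenoidal $u\in C([0,\infty);H^k)$ such that $\|u(t)\|_{H^k}=o(t^{-\gamma})$ and
\[
\|u\|_Y=\sup_{t\ge0}\bigl((1+t)^\gamma\|u(t)\|_{H^k}+\|u(t)\|_{D_m}+\|u(t)\|_{\cT^\beta}\bigr)<\infty.
\]
By \eqref{heat} and \eqref{Dm}, $\|e^{t\Delta}w\|_Y\lesssim\|w\|_X$ for $w\in X_0$.

Let $u,u'$ belong to the unit ball of $Y$, and let $\Phi=Q(u,u')$. By \eqref{basic} and Lemma~\ref{L:bil}, we can apply Lemma~\ref{L:S}(ii) with $\ell=2m$. Thus the fields $S\Phi_\tau$, $\tau\ge0$, are bounded in $\cT_0^\beta$. Define
\[
z(t)=\mathcal B(u,u')(t)=e^{t\Delta}JS\Phi-\int_0^te^{(t-s)\Delta}\Phi(s)\dd s.
\]
We claim that $z\in Y$ and $\|z\|_Y\lesssim1$.

By the definition of $J$, the quantity $r^{-\beta}|\wh z(0)-\wh{S\Phi}|_r$ is bounded and tends to $0$ with $r$. So \eqref{scatter} and \eqref{heat} give the required decay for $|\xi|<1$. The frequencies $|\xi|>1$ contribute $O((1+t)^{-2\gamma})$ to $\|z(t)\|_{H^k}$, since $\|\Phi(s)\|_{H^{k-1}}\lesssim(1+s)^{-2\gamma}$. Next, \eqref{back} bounds $z(\tau)$ in $\cT^\beta$.

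Finally, by Lemma~\ref{L:D}(ii), $u=\PP b$ and $u'=\PP b'$, with $b,b'$ bounded in $L^2_m$. Then $2\Phi=\PP(\cL_{u'}b+\cL_ub')$. This has the form $\PP(h+\nabla\cdot W)$, where $h$ and $W$ are $O((1+t)^{-\gamma})$ in $L^2_m$. Estimate \eqref{Dm}, with $V=0$, bounds $z$ in $D_m$. The claim is proved.

For small $w\in X_0$, the contraction principle gives a solution of $u=e^{t\Delta}w+\mathcal B(u,u)$ in $Y$, which depends continuously on $w$. We put $\Theta(w)=JSQ(u,u)$.
\end{proof}

\begin{lemma}\label{L:dense}
The space $\PP\cG$ is dense in $X$.
\end{lemma}

\begin{proof}
It suffices to approximate $w\in X_0$. As $R\to\infty$, $\psi_R*w$ tends to $0$ in $H^k$. It tends to $0$ in $\cT^\beta$ because $|\wh w|_r=o(r^\beta)$. It also tends to $0$ in $L^2_m$, because
\[
\|\psi_R*w\|_{L^2_m}\lesssim R^m\|\psi_R*w\|_2+\||x|^mw\|_{L^2(|x|>R/2)},\qquad\|\psi_R*w\|_2\lesssim R^{-2\gamma}.
\]
Thus $w$ is a limit of the fields $\Delta(\Gamma_R*w)\in X_0$. Repeating this $j>\gamma$ times, we may assume that $w=\Delta^jw'$, with $w'\in L^2_\sigma\cap L^2_m$. Note that $\|\Delta^jv\|_{\cT^\beta}\lesssim\|v\|_2$ for every $v$. After mollification, we may therefore assume that all the derivatives of $w'$ belong to $L^2_m$. If $\chi$ is a cut-off function equal to $1$ near the origin, then $\PP\Delta^j(\chi(\cdot/R)w')\to w$ in $X$.
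\end{proof}

\subsection{A priori estimates for forced flows with fast decay}

The next statement does not require \eqref{L}.

\begin{proposition}\label{P:apriori}
Let $\mu>0$, $0<2m<\beta$, $a\in L^n\cap\PP L^2_m$ and $f\in C_c^\infty$. Suppose that $u$ is global and that $\|u(t)\|_2=O(t^{-\gamma})$. Then $\{u(t)\}_{t\ge0}$ is bounded in $D_m$, and in $\cT^\ell$ for every $\ell<\min\{\beta,1+2\theta m\}$, in particular for $\ell=2m$. If in addition \eqref{adm} holds and $\|u(t)\|_2=o(t^{-\gamma})$, then $a\in\cT_0^\beta$.
\end{proposition}

\begin{proof}
By \eqref{smooth}, $\|u(t)\|_{H^k}=O(t^{-\gamma})$ as $t\to\infty$. The bound in $D_m$ follows from Lemma~\ref{L:start} on $[0,t_0]$, and from \eqref{Dm} with $V=u$ afterwards.

The source $\Phi=Q(u,u)-\PP\nabla\cdot f$ satisfies \eqref{source}. By \eqref{back}, $u$ is bounded in $\cT^1$. Suppose that $u$ is bounded in $\cT^\ell$ for some $\ell\le2m$. By Lemma~\ref{L:bil}, with both weights equal to $\ell/2$, $\Phi$ is bounded in $\cT^{1+\ell}$. By Lemma~\ref{L:S}(ii) and \eqref{back}, $u$ is then bounded in $\cT^{\ell'}$ for all $\ell'<\min\{\beta,1+\theta\ell\}$. Since
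\[
1+\theta\ell-\ell\ge1-m/\gamma>0,
\]
we reach $\ell=2m$ in finitely many steps. One more step gives the stated range.

Under the additional assumptions, $S\Phi\in\cT_0^\beta$ by Lemma~\ref{L:S}(ii). Also $|\wh a-\wh{S\Phi}|_r=o(r^\beta)$, by \eqref{scatter} and \eqref{heat}. Hence $a\in\cT_0^\beta$.
\end{proof}

\subsection{The construction of the force}

We show that a force acting in $B$ can add to the velocity, almost instantaneously, a good approximation of any element of $\PP\cG$.

\begin{proposition}\label{P:imp}
Let $B$ be an open ball, and let $v_0\in\bigcap_jH^j$ be solenoidal. Let $\mathcal K$ be a compact subset of a finite-dimensional subspace of $\cG$. For all small $\eps>0$ and all $g\in\mathcal K$, there is $f\in C_c^\infty(B\times(0,\eps))$ such that the solution starting from $v_0$ exists on $[0,\eps]$ and has the following properties.
\begin{itemize}
\item[(i)] In $H^k\cap\dot H^{-1}\cap\cT_0^1$, the field $I^\eps(g)=u(\eps)-e^{\eps\Delta}v_0$ depends continuously on $g$, and it tends to $\PP g$ as $\eps\to0$, uniformly on $\mathcal K$.
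\item[(ii)] Assume $\mu>0$, \eqref{adm} and $v_0\in X$. Then, in $X$, the field $u(\eps)$ depends continuously on $g$, and it tends to $v_0+\PP g$ uniformly on $\mathcal K$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: moving particles into $B$.}
Let $x_0$ be the centre of $B$. Let $\chi\in C_c^\infty(B)$ be radial about $x_0$, with integral $1$. For a matrix $A$, let $U_A=\PP\nabla\cdot(A\chi)$. If $x\notin B$ and $y=x-x_0$, then
\[
U_A(x)=-\sum_{i,j}A_{ij}\nabla\pt_i\pt_j\Gamma(y).
\]
For $A=e\otimes y$, Euler's identity gives $U_A(x)=n\nabla^2\Gamma(y)e$. The matrix $\nabla^2\Gamma(y)$ is invertible, so the vectors $U_A(x)$ span $\R^n$.

Consider the group generated by the flows of the fields $U_A$. By the inverse function theorem, the orbit of any $x\notin B$ contains a neighbourhood of $x$. Hence the union of the orbits that miss $B$ is open. The union of those that meet $B$ is also open. By connectedness, every orbit meets $B$.

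We can thus cover the supports of all $g\in\mathcal K$ by finitely many open sets $O_i$, such that $\phi_i(O_i)\subset B$ for some elements $\phi_i$ of the group. Let $(\chi_i)$ be a smooth partition of unity on these supports, subordinate to the $O_i$. We perform and then undo each $\phi_i$ in turn. This produces a field
\[
U=\PP G,\qquad G=\nabla\cdot(A(s)\chi),\qquad A\in C_c^\infty(0,1),
\]
whose flow $\phi(s)$ equals $\phi_i$ on some open interval, for each $i$, and satisfies $\phi(1)=\mathrm{id}$. Let $\zeta_i(s)$ be a test function on the $i$-th interval, with integral $1$.

\emph{Step 2: the linearised inviscid problem.}
Put $\phi^*b=(D\phi)^{\mathsf T}(b\circ\phi)$, so that $\pt_s(\phi^*b)=\phi^*(\pt_sb+\cL_Ub)$. Let
\[
h=\sum_i\zeta_i(s)\,(\phi_i^{-1})^*(\chi_ig)\in C_c^\infty(B\times(0,1)).
\]
The solution of $\pt_sb+\cL_Ub=h$, $b(0)=v_0$, is smooth with values in each $H^j$, and $b(1)=v_0+g$. Hence $v=\PP b$ and $H=h+\Omega(U)v\in C_c^\infty(B\times(0,1))$ satisfy
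\begin{equation}\label{euler}
\pt_sv+2Q(U,v)=\PP H,\qquad v(0)=v_0,\qquad v(1)=v_0+\PP g.
\end{equation}

We now remove the mean of $H$. Let $c(s)=\int_0^s\!\int_{\R^n}H$. Integrating \eqref{euler} in time and letting $\xi\to0$ in Fourier variables gives $c(1)=0$, so $c\in C_c^\infty(0,1)$. Replace $v$ by $v-\PP(c\chi)$, and $H$ by
\[
H-c'\chi-\Omega(U)\PP(c\chi)-\Omega(c\chi)U.
\]
Then \eqref{euler} still holds, and now $H(s)\in\cG$ for all $s$, by \eqref{tails}. Both $v$ and $H$ are affine functions of $g$.

\emph{Step 3: the nonlinear problem.}
Let $v^\eps$ solve
\begin{equation}\label{veps}
\pt_sv^\eps-\eps\Delta v^\eps+Q(2U+\eps v^\eps,v^\eps)=\PP H,\qquad v^\eps(0)=v_0.
\end{equation}
The difference $z=v^\eps-v$ satisfies
\[
\pt_sz-\eps\Delta z+2Q(U+\eps v,z)+\eps Q(z,z)=\eps(\Delta v-Q(v,v)),\qquad z(0)=0.
\]
The usual $H^k$ energy estimate gives $\frac{\mathrm d}{\mathrm ds}\|z\|_{H^k}\le C(\|z\|_{H^k}+\eps\|z\|_{H^k}^2+\eps)$, uniformly on $\mathcal K$. So, for small $\eps$, $v^\eps$ exists on $[0,1]$ and $\|v^\eps-v\|_{H^k}\le C\eps$. For fixed $\eps$, it depends continuously on $g$ in $C([0,1];H^k)$.

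The field $u(t)=\eps^{-1}U(t/\eps)+v^\eps(t/\eps)$ solves (N-S) on $[0,\eps]$ with
\[
\nabla\cdot f(t)=\bigl[\eps^{-2}(\pt_sG+\Omega(U)U)+\eps^{-1}(H-\Delta G)\bigr](t/\eps).
\]
Such an $f$ exists, because the right-hand side belongs to $C_c^\infty(B\times(0,\eps))$ and has zero mean at each time. We have $u(\eps)=v^\eps(1)$, which proves the assertions in $H^k$. Moreover,
\[
I^\eps(g)=\int_0^1e^{\eps(1-s)\Delta}\bigl[\PP H-Q(2U+\eps v^\eps,v^\eps)\bigr]\dd s,\qquad\PP g=\int_0^1\bigl[\PP H-2Q(U,v)\bigr]\dd s.
\]
The two brackets have the form $\PP\nabla\cdot W^\eps$ and $\PP\nabla\cdot W$. In $C([0,1];L^1\cap L^2)$, these tensors are continuous in $g$, and $W^\eps\to W$ uniformly on $\mathcal K$. This proves (i).

\emph{Step 4: convergence in $X$.}
Equation \eqref{veps} has the form considered in Lemma~\ref{L:w}, with $\nu=\eps$, $V=U+\eps v^\eps$ and source $H-\Omega(U)v^\eps$. This source is supported in $B$ and bounded in $L^2$. Also $v_0\in\PP L^2_m$, by Lemma~\ref{L:D}(ii). So the right-hand side of \eqref{tight} tends to $0$ as $\lambda\to\infty$, uniformly in $\eps$ and $g$. By Lemma~\ref{L:D}(i), the convergence and the continuity of $v^\eps(1)$ in $L^2$ imply the same properties in $D_m$.

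Next, $v^\eps(s)$ is bounded in $D_m\cap\cT^1$. If it is bounded in $\cT^\ell$, with $\ell\le2m$, then Lemma~\ref{L:bil} bounds the Duhamel integral of \eqref{veps} in $\cT^{1+\ell}$. Hence $v^\eps$ is bounded in $\cT^{\min\{1+\ell,\beta\}}$. After finitely many steps, we find that $I^\eps(g)$ is bounded in $\cT^{1+2m}$. As $1+2m>\beta$, Lemma~\ref{L:T}(i) gives the convergence and the continuity of $I^\eps(g)$ in $\cT_0^\beta$. Finally, $e^{\eps\Delta}v_0\to v_0$ in $\cT_0^\beta$.
\end{proof}

\subsection{Completion of the proof of the positive results}

Fix $B$ and $T$. In both constructions below, we first let the flow evolve without force up to a small time $t_0<T$. We then apply Proposition~\ref{P:imp} to $v_0=u(t_0)$, with $\eps<T-t_0$. No force acts after the time $t_0+\eps$.

\paragraph{Proof of Theorem \ref{T:zero}.}
The profile in Theorem~\ref{T:FM} depends only on the trace-free part $\Lambda^\circ$ of $\Lambda$. So we must achieve $\Lambda^\circ=\Lambda_0^\circ$. We identify the trace-free matrices with $\cP_1$ through $A\mapsto i\wh\PP(\xi)A\xi$.

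(i) Let $A_0=(\Lambda_0+\int_0^{t_0}\!\int u\otimes u)^\circ$. For trace-free $A$ with $|A-A_0|\le1$, take
\[
g=\Delta\varphi+\nabla\cdot(A\psi_R),\qquad\text{so that}\qquad\Pi_1\PP g=A.
\]
The space $\Delta C_c^\infty$ is dense in $H^k\cap\dot H^{-1}$, and $\psi_R\to0$ in $H^{k+1}$. We can thus choose $\varphi\in C_c^\infty$ and $R$ so that $v_0+\PP g$ is as small as we wish in $H^k\cap\dot H^{-1}$, for all these $A$. For small $\eps$, the same is true of $u(t_0+\eps)$. Then $u$ is global, and
\[
\Lambda^\circ-\Lambda_0^\circ=\Pi_1I^\eps(g)-A_0-\Bigl(\int_{t_0+\eps}^\infty\!\int u\otimes u\Bigr)^\circ=A-A_0+e(A).
\]
By Proposition~\ref{P:imp}(i) and \eqref{L2L2}, the error $e$ is continuous, and we can ensure that $|e|\le1$. Brouwer's theorem provides $A$ such that $A=A_0-e(A)$.

(ii) Let $u^0$ be the unforced solution, and normalise $\iint\Psi=1$. Choose $T_1$ beyond the time support of $\Psi$, with $\|u^0(T_1)\|_n<\delta_0$. Put $A_0=\Lambda_0+\int_0^\infty\!\int u^0\otimes u^0$, and let $f=AR^{-n}\Psi(x/R,t)$ with $|A-A_0|\le1$.

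As $R\to\infty$, $f\to0$ in $L^\infty_tL^q$ for each $q>1$. By continuous dependence in Kato's class, $u$ exists on $[0,T_1]$ for large $R$. It tends to $u^0$ in $C([0,T_1];L^2\cap L^n)$, with $t^{1/2}\|u\|_\infty$ bounded. By Duhamel's formula, $u(T_1)\to u^0(T_1)$ in $\dot H^{-1}$ as well. Hence $u$ is global, and \eqref{L2L2} gives $\Lambda-\Lambda_0=A-A_0+o(1)$. The error is continuous in $A$ and uniformly small, so Brouwer's theorem applies again.\qed

\paragraph{Proof of Theorem \ref{T:main}(i).}
Once the force has stopped, the Stokes flow has Fourier transform
\[
e^{-t|\xi|^2}\Bigl(\wh a(\xi)+\wh\PP(\xi)\int_0^\infty e^{s|\xi|^2}\,i\wh f(\xi,s)\xi\dd s\Bigr).
\]
The integral is smooth and vanishes at $\xi=0$. By \eqref{heat}, (b) implies (a). Conversely, assume (a). Take $\nabla\cdot f=\zeta(t)g_P(x)$, where $\zeta\ge0$ is a non-zero test function. The integral then equals $c(\xi)\wh{g_P}(\xi)$, with $c$ smooth and positive. The choice $P=-\Pi_\beta(c(D)^{-1}a)$ gives (b). Since (d) implies (c), it remains to prove that (c) implies (a) and that (a) implies (d).

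\emph{The case $\mu=0$.} If (c) holds, then $u\in L^2(\R^n\times\R^+)$. Theorem~\ref{T:FM} with $q=2$, together with \eqref{heat}, gives $|\wh a+i\wh\PP\Lambda\xi|_r=o(r)$, which is (a). If (a) holds, then $|\wh a|_r\lesssim r$, so $a\in\dot H^{-1}$. Theorem~\ref{T:zero}(i), with $\Lambda_0=-\Pi_1a$, yields (d).

\emph{The case $\mu>0$.} We may assume \eqref{adm}. By Proposition~\ref{P:apriori}, (c) implies (a).

Assume (a). By Lemma~\ref{L:start}, the unforced solution is bounded in $D_m$ on $[0,t_0]$. The iteration of Step~4, with $U=H=0$ and $\eps=1$, shows that $v_0-e^{t_0\Delta}a\in\cT^{1+2m}$. Hence $v_0\in X$.

Given $\delta>0$, Lemma~\ref{L:dense} provides $g_0\in\cG$ with $\|v_0+\PP g_0\|_X<\delta$. We apply Proposition~\ref{P:imp}(ii) to $g=g_0+g_{\Pi_\beta y}$, where $y$ ranges over the closed unit ball of $X_1$. For small $\eps$, we obtain
\[
u(t_0+\eps)=y+e(y),\qquad e\text{ continuous},\qquad\|e(y)\|_X\le2\delta.
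\]
If $\delta$ is small, then $y\mapsto\Theta((1-J)e(y))-Je(y)$ maps this ball continuously into itself. At a fixed point, $u(t_0+\eps)=w+\Theta(w)$, with $w=(1-J)e(y)$. Proposition~\ref{P:man} gives (d).\qed

\subsection{Optimality of the threshold}

We prove Theorem~\ref{T:main}(ii). As \eqref{L} fails, we have $\mu>0$, and either $m<m_*$, or $m=m_*$ and $2\mu\in\N$. Put $m_0=\min\{1,m_*/2\}$. Fix $\eta\in(0,m_0)$ such that $\gamma(1-\eta/m_0)>1$ and $2m_*+\eta<\beta$. If $m<m_*$, we are free to increase $m$ while keeping it below $m_*$. In both cases, we may thus assume that
\begin{equation}\label{near}
m\ge m_0,\qquad2m_*<2m+\eta<1+2\theta m\le\beta.
\end{equation}
Note that $2(m+\eta)<\beta+1\le2\gamma$.

Let $Z$ be the Banach space of all $a\in L^2_\sigma\cap L^2_m$ such that $\wh a$ is supported in $\{|\xi|\le1\}$ and $|\wh a|_r=o(r^\beta)$. Its norm is $\|a\|_{L^2_m}+\|a\|_{\cT^\beta}$. For $a\in Z$, the field $v=e^{t\Delta}a$ is $o(t^{-\gamma})$ in $L^2$. The formula
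\[
\mathcal Q(a)=SQ(v,v)
\]
defines a continuous quadratic map from $Z$ to $L^2$. Call $a\in Z$ \emph{good} if some $f\in C_c^\infty$ yields a global solution with $\|u(t)\|_2=O(t^{-\gamma})$. It is enough to show that the good data form a meagre subset of $Z$.

\paragraph{An obstruction that does not involve the force.}
We claim that $\mathcal Q(a)\in\cT^\beta$ whenever $a$ is good.

By Proposition~\ref{P:apriori} and \eqref{near}, $u$ is bounded in $D_m\cap\cT^{2m+\eta}$. The same holds for $v$, by \eqref{Dm}. We apply Lemma~\ref{L:D}(ii) to both fields. Since $v$ has no polynomial part, it is bounded in $L^2_m$. Its spectrum is bounded, so $\|\jx^m\nabla v\|_\infty\lesssim1$. Since the elements of $\PP\cG$ are $O(|x|^{-n-1})$, $u$ is bounded in $L^2_{m_0}$. By interpolation with the decay of $\|u\|_2$,
\[
\|\Omega(v)u\|_{L^2_{m+\eta}}\lesssim\|u\|_{L^2_\eta}\lesssim(1+t)^{-\gamma(1-\eta/m_0)}\in L^1(\R^+).
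\]
The difference $z=u-v$ solves
\[
\pt_tz-\Delta z+\PP\cL_uz=\PP(\nabla\cdot f-\Omega(v)u),\qquad z(0)=0.
\]
As $a\in H^k$, we have $u\in(L^1\cap L^\infty)(\R^+;W^{1,\infty})$. So \eqref{Dm} shows that $z$ is bounded in $D_{m+\eta}$.

Let $\Phi=Q(u,u)-\PP\nabla\cdot f$. By Lemma~\ref{L:bil}, the source
\[
\Phi-Q(v,v)=Q(z,u+v)-\PP\nabla\cdot f
\]
is bounded in $\cT^{1+2m+\eta}$. Since $1+\theta(2m+\eta)>\beta$, Lemma~\ref{L:S}(ii) gives $S\Phi-\mathcal Q(a)\in\cT^\beta$. But $S\Phi\in\cT^\beta$, by \eqref{back} at $\tau=0$. This proves the claim.

Consider the seminorms
\[
\mathcal N_r(y)=r^{-\beta}\inf\{|\wh y-P|_r:P\in\cP_{<\beta}\}.
\]
Suppose that the set of good data is not meagre. Then one of the closed sets $\{a:\sup_r\mathcal N_r(\mathcal Q(a))\le j\}$ contains a ball, centred at some $a_0$. The identity $2\mathcal Q(a)=\mathcal Q(a_0+a)+\mathcal Q(a_0-a)-2\mathcal Q(a_0)$ yields
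\begin{equation}\label{UB}
\mathcal N_r(\mathcal Q(a))\le C\|a\|_Z^2\qquad(a\in Z,\ 0<r\le1).
\end{equation}
We now disprove \eqref{UB}.

\paragraph{Remote eddies.}
Let $\varphi\ne0$ be real and solenoidal, with $\wh\varphi\in C_c^\infty(\{1/2<|\xi|<1\})$. The matrix
\[
M(\xi)=\int_0^\infty e_K(s|\xi|^2)\,(e^{s\Delta}\varphi\otimes e^{s\Delta}\varphi)^\wedge(\xi)\dd s
\]
is a smooth function of $\xi$. We take $\wh\varphi$ supported very close to the $\xi_1$-axis. Incompressibility then gives $M_{11}(0)<\frac1n\operatorname{tr}M(0)$. So $M(0)$ is not a multiple of the identity, and $P_1(\xi)=i\wh\PP(\xi)M(0)\xi$ is not identically zero.

Fix $\alpha\in(0,1]$. For small $\kappa>0$, define $R$ by $\kappa^{2\gamma}R^m=\alpha$, and let
\[
a_\kappa(x)=\kappa^{2\gamma+n/2}\varphi(\kappa(x-Re_1)).
\]
As $\kappa\to0$, we have $\kappa R\to\infty$. Thus $\|a_\kappa\|_{L^2_m}\lesssim\alpha$ and $\|a_\kappa\|_{\cT^\beta}\lesssim1$ for small $\kappa$. By scaling, for $|\xi|<1$,
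\begin{equation}\label{eddy}
\wh{\mathcal Q(a_\kappa)}(\xi)=\kappa^{4\gamma-2}e^{-iR\xi_1}\,i\wh\PP(\xi)M(\xi/\kappa)\xi,\qquad\kappa^{4\gamma-2}R^{2\mu}=(\alpha R^{m_*-m})^{2\theta}.
\end{equation}

\emph{The case $m<m_*$.} Take $\alpha=1$ and $r=1/R$. By \eqref{eddy}, as $\kappa\to0$,
\[
\mathcal N_{1/R}(\mathcal Q(a_\kappa))=R^{2\theta(m_*-m)}\Bigl(\inf_{P\in\cP_{<\beta}}|e^{-i\xi_1}P_1-P|_1+o(1)\Bigr).
\]
The infimum is positive, because the elements of $\cP_{<\beta}$ are polynomials on every ray, while $e^{-i\xi_1}P_1$ is not. This contradicts \eqref{UB}.

\emph{The case $m=m_*$ and $2\mu\in\N$.} Let $L$ be a large integer, $\alpha=L^{-1/2}$ and $a=\sum_{j=1}^La_{\kappa_j}$, where $\kappa_1$ is small and $\kappa_{j+1}\le\kappa_j/4$. The separation of the spectra gives $\|a\|_{\cT^\beta}\lesssim1$. Since $a_\kappa\rightharpoonup0$ in $L^2_m$ as $\kappa\to0$, we can choose the $\kappa_j$ successively so that
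\[
\|a\|_{L^2_m}^2\le1+\sum_j\|a_{\kappa_j}\|_{L^2_m}^2\lesssim1.
\]
Thus $\|a\|_Z$ is bounded independently of $L$.

Near $\xi=0$, the products of distinct eddies have vanishing Fourier transform. So $\wh{\mathcal Q(a)}=\sum_j\wh{\mathcal Q(a_{\kappa_j})}$ there. By \eqref{eddy}, the term of degree $\beta=1+2\mu$ in the expansion of this function is
\[
L^{-\theta}\sum_{j=1}^L\Bigl(\frac{(-i\xi_1)^{2\mu}}{(2\mu)!}P_1(\xi)+O\Bigl(\frac{|\xi|^\beta}{\kappa_jR_j}\Bigr)\Bigr).
\]
As $r\to0$, $\mathcal N_r(\mathcal Q(a))$ tends to the distance from this term to $\cP_{<\beta}$, in the norm $|\cdot|_1$. If $\kappa_1$ is small enough, this distance is at least $cL^{1-\theta}$, with $c>0$ independent of $L$. Since $\theta<1$, this contradicts \eqref{UB} for large $L$.

In both cases, the data that are not good are residual in $Z$, and hence dense. The proof of Theorem~\ref{T:main} is complete.\qed

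\begin{thebibliography}{99}
\bibitem{B} L. Brandolese, \emph{Space-time decay of Navier--Stokes flows invariant under rotations}, Math. Ann. \textbf{329} (2004), 685--706.
\bibitem{BO1} L. Brandolese and T. Okabe, \emph{Annihilation of slowly-decaying terms of Navier--Stokes flows by external forcing}, Nonlinearity \textbf{34} (2021), 1733--1757.
\bibitem{BO2} L. Brandolese and T. Okabe, \emph{Forced rapidly dissipative Navier--Stokes flows}, arXiv:2502.12733.
\bibitem{BP} L. Brandolese and M. Pageard, \emph{Solutions of the Navier--Stokes equations with forced rapid space-time decay}, arXiv:2605.09744.
\bibitem{CZ} A. P. Calder\'on and A. Zygmund, \emph{Local properties of solutions of elliptic partial differential equations}, Studia Math. \textbf{20} (1961), 171--225.
\bibitem{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa \textbf{18} (1964), 137--160.
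\bibitem{C} J.-M. Coron, \emph{On the controllability of the 2-D incompressible Navier--Stokes equations with the Navier slip boundary conditions}, ESAIM Control Optim. Calc. Var. \textbf{1} (1996), 35--75.
\bibitem{CF} J.-M. Coron and A. V. Fursikov, \emph{Global exact controllability of the 2D Navier--Stokes equations on a manifold without boundary}, Russian J. Math. Phys. \textbf{4} (1996).
\bibitem{FM} Y. Fujigaki and T. Miyakawa, \emph{Asymptotic profiles of nonstationary incompressible Navier--Stokes flows in the whole space}, SIAM J. Math. Anal. \textbf{33} (2001), 523--544.
\bibitem{GW1} Th. Gallay and C. E. Wayne, \emph{Invariant manifolds and the long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^2$}, Arch. Ration. Mech. Anal. \textbf{163} (2002), 209--258.
\bibitem{GW2} Th. Gallay and C. E. Wayne, \emph{Long-time asymptotics of the Navier--Stokes and vorticity equations on $\R^3$}, Phil. Trans. R. Soc. Lond. A \textbf{360} (2002), 2155--2188.
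\bibitem{HLZ} F. Huang, Z. Liu and Y. Zhuo, \emph{Global controllability of the Navier--Stokes equations with no-slip walls}, arXiv:2612.21185.
\bibitem{K} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. \textbf{187} (1984), 471--480.
\bibitem{MS} T. Miyakawa and M. E. Schonbek, \emph{On optimal decay rates for weak solutions to the Navier--Stokes equations in $\R^n$}, Math. Bohem. \textbf{126} (2001), 443--455.
\bibitem{NR} V. Nersesyan and M. Rissel, \emph{Localized and degenerate controls for the incompressible Navier--Stokes system}, arXiv:2212.01221.
\bibitem{O} V. I. Oseledets, \emph{On a new way of writing the Navier--Stokes equation. The Hamiltonian formalism}, Russian Math. Surveys \textbf{44} (1989), no.~3, 210--211.
\bibitem{S} M. E. Schonbek, \emph{$L^2$ decay for weak solutions of the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{88} (1985), 209--222.
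\bibitem{W} M. Wiegner, \emph{Decay results for weak solutions of the Navier--Stokes equations on $\R^n$}, J. London Math. Soc. \textbf{35} (1987), 303--313.
\end{thebibliography}

\end{document}
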